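\documentclass{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathsf H}
\newcommand{\SSS}{\mathfrak S}
\newcommand{\MM}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand\Im{\operatorname{Im}}
\renewcommand\Re{\operatorname{Re}}

\begin{document}

\title[Bounds for embedded eigenvalues]
{Lieb--Thirring and Cwikel--Lieb--Rozenblum bounds for embedded eigenvalues of higher order differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The operator $(-\Delta)^m+V$, $m\geq2$, in $L_2(\R^d)$ is considered. Its whole point spectrum, including the eigenvalues embedded in the continuous spectrum, is estimated in terms of $\int|V|^qdx$ alone, up to the optimal exponent $q=(d+1)/2$. In particular, for $d\geq5$ the total number of eigenvalues of $\Delta^2+V$ does not exceed $C(\int|V|^{d/4}dx)^3$. For a range of exponents in low dimensions, the Lieb--Thirring inequality is shown to keep its classical form when the sum is extended to all eigenvalues. In high dimensions this form is shown to be false. A Lieb--Thirring bound is also obtained for the positive eigenvalues of fourth order operators on the line with integrable coefficients.
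\end{abstract}

\maketitle

\section{Introduction}

{\bf 1.1.}
Let
\[
H=H_0+V(x),\qquad H_0=(-\Delta)^m,
\]
act in $L_2(\R^d)$, where $V$ is real. For short-range $V$, the theory of Agmon and Kuroda \cite{Ag,Ku} describes the continuous spectrum of $H$ completely. Of the positive eigenvalues it says only that they have finite multiplicities and do not accumulate in $(0,\infty)$. If $m=1$, nothing more is needed, since such eigenvalues are absent. This is Kato's theorem \cite{Ka}, extended to $V\in L_{(d+1)/2}$ by Koch and Tataru \cite{KT}.

If $m\geq2$, the free equation has exponentially decaying modes at positive energies, and Kato's theorem fails. For example, $\Delta^2+V$ may have a positive eigenvalue with $V\in C_0^\infty$ (see \cite[Section 7]{FSWY}). Yafaev \cite{Ya} studied these modes for the operator
\begin{equation}
D^4+Dv_1(x)D+v_0(x),\qquad D=-i\,d/dx,\quad v_0,v_1\in L_1(\R).
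\label{eq:line}\end{equation}
He proved that zero is the only possible accumulation point of its eigenvalues. In a model on the half-axis he also found that the Levinson formula counts embedded and isolated eigenvalues in the same way. This suggests asking whether embedded eigenvalues obey the same \emph{estimates} as isolated ones.

We suppose that $V\in L_q(\R^d)$, where $q>1$ and $q\geq d/(2m)$, and set
\[
\gamma=q-\frac d{2m},\qquad M=\int_{\R^d}|V(x)|^qdx .
\]
Eigenvalues $\lambda_j$ of $H$ are always repeated according to multiplicity. The classical estimate is
\begin{equation}
\sum_{\lambda_j\leq0}|\lambda_j|^\gamma\leq CM .
\label{eq:LT}\end{equation}
For $\gamma>0$ this is the Lieb--Thirring inequality \cite{LT} (see \cite{FO} for $m\geq2$). For $\gamma=0$ the sum is the number of non-positive eigenvalues, and \eqref{eq:LT} is the Cwikel--Lieb--Rozenblum (CLR) bound \cite{Cw,Ro}.

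Much less is known about positive eigenvalues. Their discreteness in $(0,\infty)$ for $q\leq(d+1)/2$ is proved in \cite{SXXY}. Uniform resolvent estimates bound the size of each single eigenvalue (see \cite{Cu} and the references there). For rapidly decaying $V$, the neighborhood of zero can be studied by resolvent expansions \cite{FSWY}, but these give no bound on the number of eigenvalues. In the work on dispersive estimates and wave operators (see, e.g., \cite{CSWY,EGG}) positive eigenvalues are usually excluded by assumption. We do not know of any earlier estimate of their number, or of their sums, by an $L_q$-norm of $V$.

\medskip

{\bf 1.2.}
Let $m\geq2$ and $d\geq2$. In the inequalities below \emph{all} eigenvalues of $H$ are taken into account.

Our first result (Theorem~\ref{sum}) is that, for $\gamma>0$ and $q\leq(d+1)/2$,
\begin{equation}
\sum_j|\lambda_j|^{\gamma\beta}\leq CM^\beta\qquad\text{for all }\ \beta>\max\{\beta_0,1/\gamma\},
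\label{eq:main}\end{equation}
where
\begin{equation}
\beta_0=1\ \text{ if }q\leq2,\qquad \beta_0=\frac{d-3}{d-1-q}\leq2\ \text{ if }q>2 .
\label{eq:beta}\end{equation}
This is a higher order counterpart of the Koch--Tataru theorem. The condition $q\leq(d+1)/2$ is optimal. Indeed, for larger $q$ the point $1$ is an eigenvalue for some real potentials with arbitrarily small $M$, by \cite[Theorem 1.1 and Corollary 4.3]{Cu}. Moreover, we show that the Lieb--Thirring inequality itself extends to the whole point spectrum,
\begin{equation}
\sum_j|\lambda_j|^{\gamma}\leq C\int_{\R^d}|V|^{\gamma+d/(2m)}dx ,
\label{eq:lin}\end{equation}
provided
\begin{equation}
\gamma>1,\qquad q<q_*:=\min\{2,(d+1)/2\}.
\label{eq:range}\end{equation}
Such exponents exist if $d<2m$ and $(m,d)\neq(2,2)$. For $\Delta^2+V$ in $\R^3$ they are $1<\gamma<5/4$. For $\Delta^2+V$ in $\R^2$ and $\R^4$, estimate \eqref{eq:main} holds with $\gamma=1$ and every $\beta>1$.

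The second result (Theorem~\ref{CLR}) concerns the scale invariant case $\gamma=0$. If $d\geq4m-3$, then
\begin{equation}
\#\{\lambda_j\}\leq C\Big(\int_{\R^d}|V|^{d/(2m)}dx\Big)^3 .
\label{eq:number}\end{equation}
Thus the point spectrum is finite under the very assumption of the CLR bound. For $m=2$ this covers all dimensions $d\geq5$ in which the CLR bound holds. Hence, for $\Delta^2+V$, an inequality of the form \eqref{eq:main} is true with some $\beta>0$ if and only if $q\leq(d+1)/2$.

The third result (Theorem~\ref{example}) shows that powers of $M$ greater than $1$ cannot be avoided. For $m=2$, $d\geq5$ and $q>10$, inequality \eqref{eq:lin} is false. In particular, for $d>40$ the power $3$ in \eqref{eq:number} cannot be replaced by $1$. We do not claim that our powers are the best ones. The validity of \eqref{eq:lin} for the remaining exponents is left open, and so is the case $\gamma=0$, $2m<d<4m-3$.

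Finally, for operator \eqref{eq:line} we prove (Theorem~\ref{one}) that
\begin{equation}
\sum_{\lambda_j>0}\lambda_j^{3/4}\leq C\big(\|v_0\|_1+\|v_1\|_1^3\big).
\label{eq:one}\end{equation}
This restricts the accumulation at zero which is allowed in \cite{Ya}.

\medskip

{\bf 1.3.}
Embedded eigenvalues have no variational description. They are zeros of the perturbation determinant, but they lie on the boundary of its domain of analyticity, where Jensen's formula does not see them. Our main observation is that they are \emph{interior} zeros of another determinant. It is built from the Green function introduced by Faddeev \cite{Fa} in the inverse scattering problem for $m=1$. The link is the exponential decay of eigenfunctions, established in Section~2. In Section~3 we count the zeros by a method familiar from the theory of non-self-adjoint operators \cite{DHK,FLS,FS}.

Section~4, devoted to \eqref{eq:number}, relies instead on the orthogonality of eigenfunctions. A potential determines $O(M)$ characteristic lengths. If the wavelength of an eigenfunction is far from all of them, then this function is concentrated on a few balls much smaller than its wavelength, and the CLR bound applies. The counterexample is constructed in Section~5, and operator \eqref{eq:line} is treated in Section~6.

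We write $\|\cdot\|_r$ for the norm in $L_r$, $\|\cdot\|=\|\cdot\|_2$, $D=-i\nabla$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. The Sobolev and Schatten classes are denoted by $\HH^s$ and $\SSS_r$, and $N(I)$ is the number of eigenvalues of $H$ in a set $I$. We put
\[
1/p=1/2+1/(2q),\qquad 1/p'=1/2-1/(2q).
\]
Then $\HH^m\subset L_{p'}$, $L_p\subset\HH^{-m}$ and $\|Vu\|_p\leq\|V\|_q\|u\|_{p'}$. The operator $H$ is defined by the closed form $h[u,u]=\|H_0^{1/2}u\|^2+(Vu,u)$ on $\HH^m$. Positive constants $C$, $c$ do not depend on $V$. We fix a radial function $\zeta\in C_0^\infty$, $0\leq\zeta\leq1$, equal to $1$ for $|x|\leq1$ and to $0$ for $|x|\geq2$. Scaling is used throughout: the change $V(x)\mapsto k^{2m}V(kx)$ multiplies the eigenvalues by $k^{2m}$ and $M$ by $k^{2m\gamma}$.

\section{Exponential decay of eigenfunctions}

{\bf 2.1.}
In Sections~2 and 3 we assume that
\begin{equation}
m\geq2,\quad d\geq2,\quad \max\{1,d/(2m)\}<q\leq(d+1)/2 .
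\label{eq:ass}\end{equation}
Under pointwise conditions on $V$, the decay of eigenfunctions was studied by Herbst and Skibsted \cite{HS}. For $V\in L_q$ we deduce it from a Carleman estimate of Koch and Tataru. Set $p_*=2(d+1)/(d+3)$. The following assertion is contained in the main estimate of \cite[Section 2]{KT}, where we take the long-range potential equal to $1$ and $\tau_1=1/4$, and discard the gain of derivatives.

\begin{proposition}\label{KT}
Let $w(x)=\exp\phi(\ln|x|)$, where
\[
\phi'(t)=\frac14+\Big(\tau e^{t/2}-\frac14\Big)\frac{\tau^2}{\tau^2+\varepsilon e^t}.
\]
Let $v\in\HH^2$ have compact support in $|x|>1$, and let $(-\Delta-1)v=f_1+f_2$. Then
\[
\|wv\|_{p_*'}\leq C\big(\||x|^{1/2}wf_1\|+\|wf_2\|_{p_*}\big)
\]
uniformly for sufficiently large $\tau$ and sufficiently small $\varepsilon>0$.
\end{proposition}

{\bf 2.2.}
Only the Helmholtz factor of $H_0-1$ requires this estimate. The other factor is invertible in spaces with slowly growing exponential weights.

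\begin{proposition}\label{decay}
There exists $\delta_0>0$, independent of $V$, such that if $Hu=\lambda u$ and $\lambda>0$, then
$\exp(\delta_0\lambda^{1/(2m)}|x|)\,u\in L_2\cap L_{p'}$.
\end{proposition}

\begin{proof}
We may suppose that $\lambda=1$. Write $H_0-1=(-\Delta-1)Q(D)$, where $Q(\xi)=1+|\xi|^2+\dots+|\xi|^{2m-2}$. The elliptic polynomials $Q(\xi)$ and $|\xi|^{2m}+1$ have no zeros in some strip $|\Im\xi|\leq3\delta$. Therefore the kernels of
\[
\partial^\alpha Q(D)^{-1},\qquad \partial^\alpha(H_0+1)^{-1},\qquad|\alpha|\leq m-1,
\]
are $O(e^{-2\delta|x|})$ at infinity. By Young's inequality, such an operator of order $-s$ maps $L_{r_1}$ into $L_{r_2}$ if $0\leq1/r_1-1/r_2<\min\{1,s/d\}$. This remains true, uniformly, with the weights $w$ and $\langle x\rangle^{1/2}w$ whenever $|\nabla\ln w|\leq\delta$.

Take a large $R$ and set $\tau=\delta R^{1/2}$. The weight of Proposition~\ref{KT} satisfies $|\nabla\ln w|\leq\tau|x|^{-1/2}\leq\delta$ for $|x|\geq R$. We normalize it by $w=1$ for $|x|=R$ and redefine it as $1$ for $|x|<R$. Let $\chi$ be a standard cut-off function, equal to $1$ for $R+1\leq|x|\leq T$ and supported in $R\leq|x|\leq2T$. For $v=\chi u$ we have
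\[
(H_0-1)v=f:=-Vv+\sum_{|\alpha|\leq m-1}\partial^\alpha g_\alpha .
\]
Here $g_\alpha$ are linear combinations of products $\partial^\nu\chi\,\partial^\sigma u$ with $\nu\neq0$, $|\sigma|\leq m$. Since $w=O(|x|^{1/4})$ for fixed $\varepsilon$ and $R$,
\[
A:=\sum_\alpha\|\langle x\rangle^{1/2}wg_\alpha\|\leq\big(CR^{1/2}+C_{\varepsilon,R}T^{-1/4}\big)\|u\|_{\HH^m}.
\]

We apply Proposition~\ref{KT} to the equation $(-\Delta-1)v=\one_{|x|\geq R}\,Q(D)^{-1}f$. As $0\leq1/p-1/p_*<m/d\leq(2m-2)/d$, this gives
$\|wv\|_{p_*'}\leq C(\|wVv\|_p+A)$. The identity $v=(H_0+1)^{-1}(2v+f)$ now shows that
\[
\|wv\|_{p'}\leq C(\|wv\|_{p_*'}+\|wVv\|_p+A)\leq C\|V\|_{L_q(|x|>R)}\|wv\|_{p'}+CA .
\]
The left-hand side is finite, so $\|wv\|_{p'}\leq CA$ for all large $R$. Let $T\to\infty$ and then $\varepsilon\to0$. The weight tends to $\exp(2\delta R^{1/2}(|x|^{1/2}-R^{1/2}))$, whence
\[
\|u\|_{L_{p'}(|x|>4R)}\leq CR^{1/2}e^{-2\delta R}\|u\|_{\HH^m}.
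\]
So we can take $\delta_0=\delta/4$.
\end{proof}

\section{The Faddeev determinant and sums of eigenvalues}

{\bf 3.1.}
Write $\xi=(\xi_1,\xi')$ and set, for complex $k$,
\[
P(\xi,k)=\big((\xi_1+k)^2+|\xi'|^2\big)^m-(1+k^2)^m .
\]
If $k=i\eta$, $0<\eta<1$, then
\begin{equation}
P(D,i\eta)=e^{\eta x_1}(H_0-\lambda)e^{-\eta x_1},\qquad\lambda=(1-\eta^2)^m>0 .
\label{eq:conj}\end{equation}
The weight and the energy are linked in such a way that the real zeros of $P(\cdot,k)$ do not move with $k$. For $m=1$ this is the reason for the analyticity of Faddeev's Green function. For $m\geq2$ it is true in a sector.

Fix $\theta\in(0,\pi/(4m))$, and let $\Sigma$ be the closed sector $\theta\leq\arg k\leq\pi/(2m)-\theta$. For a small $\eta_0>0$ we put
\[
k_0=i\eta_0-\tfrac12\eta_0e^{i\pi/(4m)},\qquad\Omega=k_0+\Sigma .
\]
Then $i\eta_0$ is an interior point of $\Omega$, and $\Im k\geq c(1+|k|)$ in $\Omega$. For $\varkappa\geq1$ set
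\[
B_\varkappa(\xi)=\big(\varkappa|\xi_1|+\big||\xi|^2-1\big|\big)(\varkappa+|\xi|)^{2m-2}.
\]

\begin{lemma}\label{symbol}
If $\eta_0$ is sufficiently small, then for all $k\in\Omega$ and $\xi\in\R^d$
\[
cB_\varkappa(\xi)\leq|P(\xi,k)|\leq CB_\varkappa(\xi),\qquad\varkappa=1+|k|.
\]
\end{lemma}

\begin{proof}
Let $\omega=e^{2\pi i/m}$ and
\[
P_j(\xi,k,\mu)=(\xi_1+k)^2+|\xi'|^2-\omega^j(k^2+\mu^2).
\]
Then $P(\xi,k)=\prod_{j=0}^{m-1}P_j(\xi,k,1)$. Considering the imaginary and real parts of $P_0(\xi,k,1)=|\xi|^2-1+2k\xi_1$, we see that its modulus is comparable with the first factor of $B_\varkappa$.

Let $j\neq0$, $k\in\Sigma$, $\mu\geq0$ and $(k,\mu)\neq0$. The number $E=k^2+\mu^2\neq0$ satisfies $|E|\geq|k|^2$ and $0\leq\arg E<\pi/m$. The function $2(\Im\sqrt z)^2=|z|-\Re z$ does not decrease when a positive number is subtracted from $z$. Hence
\[
\big|\Im\sqrt{\omega^jE-|\xi'|^2}\big|\geq\big|\Im\sqrt{\omega^jE}\big|\geq|E|^{1/2}\sin\frac\pi{2m}>\Im k,
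\]
so that $P_j\neq0$. If $k=\mu=0$, then $P_j=|\xi|^2$. By homogeneity, $|P_j|\geq c(|\xi|+|k|+\mu)^2$. For $\mu=1$ this estimate survives a sufficiently small shift of $k$.
\end{proof}

{\bf 3.2.}
We need two known estimates in Schatten classes. The first is the Kato--Seiler--Simon inequality \cite[Theorem 4.1]{Si},
\begin{equation}
\|W(x)g(D)\|_{\SSS_r}\leq C\|W\|_r\|g\|_r,\qquad r\geq2 .
\label{eq:KSS}\end{equation}
The second is due to Frank and Sabin \cite[Theorem 2]{FS}. If $T$ is the convolution with the Fourier transform of the surface measure on the unit sphere in $\R^d$, then
\begin{equation}
\|WT\overline W\|_{\SSS_{d+1}}\leq C\|W\|_{d+1}^2 .
\label{eq:FS}\end{equation}

\begin{lemma}\label{schatten}
Let $b_\mu(\xi)=(|\xi_1|+||\xi|^2-\mu^2|)(1+|\xi|)^{2m-2}$, $0<\mu\leq1$. If $\beta>\beta_0$, then
\[
\|Wb_\mu(D)^{-1/2}\|_{\SSS_{2\beta q}}\leq C\ln(2/\mu)\|W\|_{2q}.
\]
If $q<q_*$, this is true for $\beta=1$ and without the logarithm.
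\end{lemma}

\begin{proof}
For $0<\delta\leq1$ set
\[
S_\delta=\{\xi:|\xi_1|+||\xi|^2-\mu^2|\leq\delta\},\qquad T_\delta=\delta^{-1/2}W\one_{S_\delta}(D).
\]
Outside $S_1$ we have $b_\mu^{-1/2}\leq C\langle\xi\rangle^{-m}\in L_{2q}$, and \eqref{eq:KSS} applies. So it suffices to estimate the sum of the norms of $T_\delta$ over $\delta=2^{-l}$, $l\geq0$. Let $\|W\|_{2q}=1$.

On $S_\delta$ we have $|\xi_1|\leq\delta$ and $||\xi'|^2-\mu^2|\leq2\delta$. Hence $|S_\delta|\leq C\delta^{q_*}$ and, by \eqref{eq:KSS},
\begin{equation}
\|T_\delta\|_{\SSS_{2q}}\leq C\delta^{(q_*-q)/(2q)} .
\label{eq:T1}\end{equation}
This proves the second assertion. Next we check that
\begin{equation}
\|T_\delta\|_{\SSS_{2\beta_0q}}\leq C .
\label{eq:T2}\end{equation}
For $q\leq2$ this follows from \eqref{eq:T1}. Let $q>2$. The set $S_\delta$ lies in the shell $||\xi+e_1|^2-1-\mu^2|\leq2\delta$, where $e_1=(1,0,\dots,0)$. Integrating \eqref{eq:FS} over the radius (or using \eqref{eq:KSS} if $\delta>1/4$), we find that the map $W\mapsto T_\delta$ is uniformly bounded from $L_{d+1}$ to $\SSS_{2(d+1)}$. By \eqref{eq:KSS} it is also uniformly bounded from $L_4$ to $\SSS_4$. Interpolation gives \eqref{eq:T2} with $\beta_0$ defined by \eqref{eq:beta}.

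Finally, let $\delta\leq\mu^2/4$ and $\supp\hat g\subset S_\delta$. We apply the Stein--Tomas theorem \cite{St} in the variable $x'\in\R^{d-1}$ (the Schwarz inequality if $d=2$) and Bernstein's inequality in $x_1$. This yields
\[
\|g\|_{2d/(d-2)}\leq C\mu^{-1/d}\delta^{1/2}\delta^{1/d}\|g\|.
\]
By Bernstein's and H\"older's inequalities, $\|g\|_{p'}\leq C\|g\|_{p_*'}\leq C\|g\|_{2d/(d-2)}^{d/(d+1)}\|g\|^{1/(d+1)}$. Therefore the operator norm satisfies
\[
\|T_\delta\|\leq C(\delta/\mu^2)^{1/(2d+2)} .
\]
Together with \eqref{eq:T2}, this shows that for $\beta>\beta_0$ the norms $\|T_\delta\|_{\SSS_{2\beta q}}$ with $\delta\leq\mu^2/4$ have a bounded sum. There are at most $C\ln(2/\mu)$ other values of $\delta$.
\end{proof}

Let $X_\varkappa(V)=B_\varkappa(D)^{-1/2}VB_\varkappa(D)^{-1/2}$. More precisely, this operator is defined by
\[
\big(X_\varkappa(V)B_\varkappa(D)^{1/2}v,B_\varkappa(D)^{1/2}\varphi\big)=(Vv,\varphi),\qquad v,\varphi\in\HH^m .
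\]
Since $B_\varkappa(\xi)=\varkappa^{2m}b_{1/\varkappa}(\xi/\varkappa)$, Lemma~\ref{schatten} and scaling give
\begin{align}
\|X_\varkappa(V)\|_{\SSS_{\beta q}}^{\beta q}&\leq C(\ln2\varkappa)^{2\beta q}(\varkappa^{-2m\gamma}M)^\beta,&&\beta>\beta_0,
\label{eq:X1}\\
\|X_\varkappa(V)\|_{\SSS_q}^q&\leq C\varkappa^{-2m\gamma}M,&&q<q_* .
\label{eq:X2}
\end{align}

{\bf 3.3.}
Now we can count the eigenvalues in a fixed interval.

\begin{proposition}\label{zeros}
For every $a>2m$ and every integer $n\geq2$ there exist an interval $I=[\lambda_-,\lambda_+]$, $0<\lambda_-<\lambda_+$, and a constant $C$ with the following property. Let $V=V_0+V_1$, $V_i\in L_q$, and suppose that for some $r_0,r_1\in[n-1,n]$
\[
\|X_\varkappa(V_0)\|_{\SSS_{r_0}}^{r_0}+\|X_\varkappa(V_1)\|_{\SSS_{r_1}}^{r_1}\leq A\varkappa^{-a},\qquad\varkappa\geq1 .
\]
Then $N(I)\leq CA$.
\end{proposition}

\begin{proof}
Choose $\theta$ so that the opening of $\Omega$ equals $\pi/a'$ with $2m<a'<a$. Then choose $\eta_0$ as in Lemma~\ref{symbol} and such that $\eta_0<\delta_0(1-\eta_0^2)^{1/2}$. Set
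\[
K(k)=\frac{B_1(D)}{P(D,k)}X_1(V),\qquad\mathcal D(k)=\operatorname{Det}_n(1+K(k)),\qquad k\in\Omega ,
\]
where $\operatorname{Det}_n$ is the regularized determinant \cite[Chapter 9]{Si}. By Lemma~\ref{symbol}, the symbol $B_1(\xi)/P(\xi,k)$ is bounded locally uniformly in $k$, and it is analytic in $k$ for almost all $\xi$. Thus $K(k)\in\SSS_n$ and $\mathcal D(k)$ are analytic inside $\Omega$.

Let us estimate $\mathcal D$. The bounded invertible operator $(B_1/B_\varkappa)^{1/2}(D)$, $\varkappa=1+|k|$, makes $K(k)$ similar to
\[
K_0+K_1,\qquad K_i=\frac{B_\varkappa(D)}{P(D,k)}X_\varkappa(V_i),
\]
where the first factor is uniformly bounded. Put $\Phi(t)=t^n/(1+t)$. The function $\Phi(e^t)$ is convex and increasing, and $\Phi(t_0+t_1)\leq C(t_0^{r_0}+t_1^{r_1})$. We use Weyl's inequality \cite[Theorem 1.15]{Si} and the estimate $s_{2j-1}(K_0+K_1)\leq s_j(K_0)+s_j(K_1)$ for singular numbers. They show that the eigenvalues $\nu_j$ of $K(k)$ satisfy
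\[
\sum_j\Phi(|\nu_j|)\leq CA\varkappa^{-a}.
\]
The determinant is the product of the factors $(1+\nu_j)\exp\sum_{l=1}^{n-1}(-\nu_j)^l/l$. Each of them has modulus at most $\exp(C\Phi(|\nu_j|))$ and equals $1+O(|\nu_j|^n)$ for small $\nu_j$. Hence
\begin{equation}
\ln|\mathcal D(k)|\leq CA\varkappa^{-a},\qquad\mathcal D(k)=1+O(|k|^{-a})\ \text{ as }|k|\to\infty .
\label{eq:D}\end{equation}

The variable $z=(e^{-i\pi/(4m)}(k-k_0))^{a'}$ runs over the right half-plane, and $F(z)=\mathcal D(k)$ is bounded there. For any finite collection of its zeros $z_j$ and $x>0$, the Poisson--Jensen inequality gives
\[
\ln|F(x)|\leq\sum_j\ln\Big|\frac{x-z_j}{x+\bar z_j}\Big|+\frac1{\pi x}\int_{-\infty}^\infty\ln_+|F(iy)|\,dy .
\]
We multiply it by $x$ and let $x\to\infty$. Since $a/a'>1$, it follows from \eqref{eq:D} that
\begin{equation}
\sum_j\Re z_j\leq CA .
\label{eq:Bl}\end{equation}

Let $\eta$ run over a closed neighborhood of $\eta_0$ so small that $i\eta$ is interior to $\Omega$ and $\eta<\delta_0(1-\eta^2)^{1/2}$. Let $I$ be the corresponding interval of $\lambda=(1-\eta^2)^m$. Suppose that $Hu=\lambda u$, $\lambda\in I$. By Proposition~\ref{decay}, $v=e^{\eta x_1}u\in L_2\cap L_{p'}$. By \eqref{eq:conj},
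\[
P(D,i\eta)v=-Vv\in\HH^{-m},
\]
so that $v\in\HH^m$. The function $g=B_1(D)^{1/2}v\in L_2$ therefore satisfies $g+K(i\eta)g=0$, and the map $u\mapsto g$ is injective. The order of the zero of $\mathcal D$ at $i\eta$ is at least $\dim\operatorname{Ker}(1+K(i\eta))$, and hence at least the multiplicity of $\lambda$. At all these zeros $\Re z\geq c$. It remains to use \eqref{eq:Bl}.
\end{proof}

{\bf 3.4.}
Summation over scales leads to our first main result.

\begin{theorem}\label{sum}
Let assumption \eqref{eq:ass} hold, let $V\in L_q(\R^d)$ be real, and let $\lambda_j$ be all eigenvalues of $(-\Delta)^m+V$. Then
\[
\sum_j|\lambda_j|^{\gamma\beta}\leq C(d,m,q,\beta)\Big(\int_{\R^d}|V|^qdx\Big)^\beta,\qquad\gamma=q-\frac d{2m},
\]
for every $\beta>\max\{\beta_0,1/\gamma\}$. Under condition \eqref{eq:range} this is also true for $\beta=1$.
\end{theorem}

\begin{proof}
In view of \eqref{eq:LT}, only positive eigenvalues have to be considered. Given an interval $I$ as in Proposition~\ref{zeros}, let $\Lambda$ run over the integer powers of $\lambda_+/\lambda_-$. Then the intervals $\Lambda I$ cover $(0,\infty)$.

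Take $\beta'$ with $\max\{\beta_0,1/\gamma\}<\beta'<\beta$. By \eqref{eq:X1}, Proposition~\ref{zeros} applies with $V_1=0$, $r_0=\beta'q$ and any $a\in(2m,2m\gamma\beta')$. After scaling it gives
\[
N(\Lambda I)\leq C(\Lambda^{-\gamma}M)^{\beta'} .
\]
In particular, $N(\Lambda I)=0$ for $\Lambda^\gamma>CM$. Therefore
\[
\sum_\Lambda\Lambda^{\gamma\beta}N(\Lambda I)\leq CM^{\beta'}\sum_{\Lambda^\gamma\leq CM}\Lambda^{\gamma(\beta-\beta')}\leq CM^\beta .
\]

Under condition \eqref{eq:range}, choose $1+d/(2m)<q_0<q<q_1<q_*$ and put $V_0=V\one_{|V|>1}$, $V_1=V-V_0$. We use \eqref{eq:X2} for $V_i$ with the exponent $q_i$. Then Proposition~\ref{zeros} applies with $n=2$, $r_i=q_i$ and $a=2mq_0-d$. After scaling it gives
\[
\Lambda^\gamma N(\Lambda I)\leq C\int\Lambda^q\min\big\{|V/\Lambda|^{q_0},|V/\Lambda|^{q_1}\big\}dx .
\]
The sum of the integrands over $\Lambda$ does not exceed $C|V(x)|^q$.
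\end{proof}

\section{The total number of eigenvalues}

In this section $m\geq2$, $d\geq4m-3$ and $q=d/(2m)$. Thus $d/p=d/2+m$, $d/p'=d/2-m$, and $M$ is invariant under scaling.

\medskip

{\bf 4.1.}
Let $G(x)$ be the convolution kernel of $(H_0-1-i0)^{-1}$. It is radial and equals $m^{-1}$ times the outgoing Helmholtz kernel plus exponentially decaying terms. We have
\begin{equation}
|\partial^\alpha G(x)|\leq C|x|^{2m-d-|\alpha|}\ \ (|x|\leq10),\qquad|G(x)|\leq C|x|^{-(d-1)/2}\ \ (|x|\geq1).
\label{eq:G}\end{equation}
The function $J=\Im G$ is a positive multiple of the Fourier transform of the measure on the unit sphere.

We recall the argument of Tomas \cite{To}. Let $\psi_L(x)=\zeta(x/L)-\zeta(2x/L)$, $L\geq1$. The Fourier transform of $\psi_LG$ is $O(L)$. For $|\xi|\geq1/4$ this follows by integration in polar coordinates, and for $|\xi|\leq1/4$ from the smoothness of $\hat G$ in the unit ball. Interpolating with the bound $|\psi_LG|\leq CL^{-(d-1)/2}$, we obtain, for $1\leq r\leq2$,
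\begin{equation}
\|(\psi_LG)*f\|_{r'}\leq CL^{-\alpha(r)}\|f\|_r,\qquad\alpha(r)=(d+1)(1/r-1/2)-1 .
\label{eq:Tomas}\end{equation}
Note that $\alpha(p)>1$. Near $x=0$ the Hardy--Littlewood--Sobolev inequality applies to $G$. Hence, for every $L\geq2$, we can write $G=G_1+G_2$, where $G_1$ is supported in $|x|\leq L$ and
\begin{equation}
\|G_1*f\|_{p'}\leq C\|f\|_p,\qquad\|G_2*f\|_{p'}\leq CL^{-1}\|f\|_p .
\label{eq:split}\end{equation}

The next lemma is a non-endpoint version of a theorem of Goldberg \cite{Go}. We denote by $E$ the projector $\one_{|D|\leq2}$.

\begin{lemma}\label{gold}
Let $r\geq1$, $\alpha(r)>1$, $v\in L_2$ and $f=(H_0-1)v\in L_r$. Then
\[
v=G*f,\qquad J*f=0,\qquad\|Ev\|\leq C\|f\|_r .
\]
If $r=p$, then $\|v\|_{\HH^m}\leq C\|f\|_p$.
\end{lemma}

\begin{proof}
By the spectral theorem, $(H_0-1\mp i\delta)^{-1}f\to v$ in $L_2$ as $\delta\to+0$. The kernels of these resolvents obey \eqref{eq:G} uniformly, and $\langle x\rangle^{-(d-1)/2}\in L_{r'}$. So $v=G*f=\overline G*f$, and $J*f=0$.

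Consider, for $1/2\leq t\leq2$, the function
\[
\rho(t)=\int_{|\omega|=1}|\hat f(t\omega)|^2d\omega=c\,(J(t\,\cdot)*f,f).
\]
We decompose the kernel $J(tx)$ dyadically in $x$. As in \eqref{eq:Tomas}, the term with $|x|\sim L$ has $j$th derivative in $t$ bounded by $CL^{j-\alpha(r)}\|f\|_r^2$, $j\leq2$. Hence the norm of $\rho$ in $C^{1+\delta}$ does not exceed $C\|f\|_r^2$ for some $\delta>0$. Since $v\in L_2$, the function $\rho(t)(t-1)^{-2}$ is integrable, so that $\rho(1)=\rho'(1)=0$. Thus $\rho(t)\leq C|t-1|^{1+\delta}\|f\|_r^2$, which estimates $\hat v$ for $1/2\leq|\xi|\leq2$. For $|\xi|\leq1/2$ we use the Hausdorff--Young inequality. For $|\xi|\geq2$ and $r=p$ we use the embedding $L_p\subset\HH^{-m}$.
\end{proof}

In particular, $\|u\|_{\HH^m}\leq C\|V\|_q\|u\|_{\HH^m}$ if $Hu=u$. Together with \eqref{eq:LT}, this shows that $H$ has no eigenvalues if $M$ is small. From now on we suppose that $M\geq c$.

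We shall also use a standard interior estimate. Let $U'\Subset U$ be fixed cubes or spherical shells, $Hu=\lambda u$ and $|\lambda|\leq2$. If $\|V\|_{L_q(U)}$ is sufficiently small, then
\begin{equation}
\|u\|_{L_{p'}(U')}+\sum_{|\alpha|\leq2m}\|\partial^\alpha u\|_{L_p(U')}\leq C\|u\|_{L_2(U)} .
\label{eq:loc}\end{equation}
Indeed, test the equation with $\varphi^{2m}u$, where $0\leq\varphi\in C_0^\infty(U)$. This gives Caccioppoli's inequality
\[
\|\varphi^mu\|_{\HH^m}^2\leq C\|u\|_{L_2(U)}^2+C\|V\|_{L_q(U)}\|\varphi^mu\|_{p'}^2,
\]
in which the last term can be absorbed. So $u$ is locally estimated in $L_{p'}$ and $H_0u$ in $L_p$, and interior $L_p$-regularity yields \eqref{eq:loc}.

\medskip

{\bf 4.2.}
First we count the eigenvalues of a given order of magnitude.

\begin{proposition}\label{dyadic}
There exists $\theta\in(0,1)$ such that $N([\Lambda,2\Lambda])\leq CM^{1+\theta}$ for all $\Lambda>0$.
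\end{proposition}

\begin{proof}
We may take $\Lambda=1$. Choose $\theta<1$ so close to $1$ that $\alpha(r)>1$ for $1/r=1/2+\theta/(2q)$. Split $\R^d$ into unit cubes $Q$ with centers $x_Q$, and let $Q^*$ be the concentric cubes of side $3$. Let $\varphi_Q$ be a translation invariant smooth partition of unity subordinate to the concentric cubes of side $2$. Put $b_Q=\min\{1,\|V\|_{L_q(Q^*)}\}$, so that $\sum b_Q^q\leq CM$.

Let $Hu=\lambda u$, $\lambda\in[1,2]$, and $a_Q=\|u\|_{L_2(Q^*)}$. Then
\[
\|\varphi_QVu\|_{\HH^{-2m}}\leq Cb_Qa_Q .
\]
For small $b_Q$ this follows from \eqref{eq:loc}. Otherwise we use the equation $Vu=(\lambda-H_0)u$. The operator $\zeta(D/2)$ has a Schwartz kernel, so that
\[
|\zeta(D/2)Vu|(x)\leq C\sum_Qb_Qa_Q\langle x-x_Q\rangle^{-d-1}.
\]
We apply Lemma~\ref{gold}, rescaled to the energy $\lambda$, to $\zeta(D/2)u$. By Young's and H\"older's inequalities,
\[
\|Eu\|^2\leq C\Big(\sum_Qb_Q^ra_Q^r\Big)^{2/r}\leq(Wu,u),\qquad W=CM^{\theta/q}\sum_Qb_Q^{2-\theta}\one_{Q^*}.
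\]
Note that $\|W\|_\infty\leq CM^{\theta/q}$ and $\int W^qdx\leq CM^{1+\theta}$.

Thus the operator $T=W+1-E\geq0$ satisfies $(Tu,u)\geq\|u\|^2$ for each of these eigenfunctions. Its compression to the span of $N$ orthonormal eigenfunctions therefore has trace at least $N$. Let $n(t)$ be the dimension of the spectral subspace of this compression for the interval $(t,\infty)$. Since $1-E\leq H_0/16$, for $t\geq1/2$ and $u\neq0$ in this subspace we have
\[
h[u,u]\leq2\|u\|^2<2t^{-1}(Wu,u)+\tfrac14\|H_0^{1/2}u\|^2 .
\]
The CLR bound for $\frac34H_0+V-2t^{-1}W$ gives $n(t)\leq C(M+t^{-q}M^{1+\theta})$. As $q>1$ and $M\geq c$, we conclude that
\[
N\leq\int_0^{1+\|W\|_\infty}n(t)\,dt\leq N/2+CM^{1+\theta}.\qedhere
\]
\end{proof}

{\bf 4.3.}
Next we treat energies at which the potential looks like a few distant point interactions on a weak background. The condition $J*f=0$ then removes the two leading terms of the multipole expansion of an eigenfunction at each of these points. The next term behaves as $|x|^{2m-2-d}$, which is square integrable at infinity exactly for $d\geq4m-3$.

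\begin{lemma}\label{conc}
There exist $\varepsilon\in(0,1/10)$ and $C$, depending only on $d$ and $m$, with the following property. Let $\MM\geq1$, $\|V\|_q\leq\MM$, $L\geq\MM^2/\varepsilon$ and $0<r\leq1/8$. Let $Y$ be a set of at most $\MM$ points whose mutual distances exceed $4L$. Suppose that
\[
\|V\one_{\dist(x,Y)>r}\|_{L_q(B)}\leq\varepsilon
\]
for every ball $B$ of radius $2L$. If $Hu=u$ and $\|u\|=1$, then $Y\neq\emptyset$ and
\begin{equation}
\|u\|_{L_2(\dist(x,Y)>t)}\leq C\MM^2(r/t)^{1/4},\qquad4r\leq t\leq1 .
\label{eq:conc}\end{equation}
\end{lemma}

\begin{proof}
The constants below do not depend on small $\varepsilon$. Put
\[
A=\max_{y\in Y}\|u\|_{L_2(1/2<|x-y|<3)},
\]
and $A=0$ if $Y$ is empty.

$1^0$ Let $w=(1-\sum_{y\in Y}\zeta(\cdot-y))u$. Then
\[
f:=(H_0-1)w=-Vw+\sum_{y\in Y}g_y,
\]
where $g_y$ is supported in $1\leq|x-y|\leq2$ and, by \eqref{eq:loc}, $\|g_y\|_p\leq CA$. Let $B$ be a ball of radius $L$ and $2B$ the doubled ball. By Lemma~\ref{gold} and \eqref{eq:split},
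\begin{equation}
\|w\|_{L_{p'}(B)}\leq C\varepsilon\|w\|_{L_{p'}(2B)}+C\sum_y\|g_y\|_{L_p(2B)}+\|G_2*f\|_{L_{p'}(B)} .
\label{eq:ball}\end{equation}
Taking the $\ell_{p'}$-norm over a covering of $\R^d$ of bounded multiplicity, we get
\[
\|w\|_{p'}\leq C(\varepsilon+\MM/L)\|w\|_{p'}+C\MM A .
\]
For small $\varepsilon$ it follows that $\|w\|_{p'}\leq C\MM A$. Hence, by Lemma~\ref{gold},
\begin{equation}
\|f\|_p\leq C\MM^2A,\qquad\|w\|\leq C\MM^2A .
\label{eq:far}\end{equation}
In particular, $Y\neq\emptyset$. The last term in \eqref{eq:ball} is now at most $C\varepsilon A$, and $2B$ meets the supports of a bounded number of the functions $g_y$. Taking the supremum over $B$ in \eqref{eq:ball}, we find that
\begin{equation}
\sup_B\|w\|_{L_{p'}(B)}\leq CA .
\label{eq:sup}\end{equation}

$2^0$ Fix $y\in Y$ and take it as the origin. Set $v=w+(\zeta(x)-\zeta(x/(2r)))u$. Then $v=0$ for $|x|\leq2r$, $v=u$ for $4r\leq|x|\leq3$, and $v=w$ for $|x|\geq2$. Write $(H_0-1)v=f_1+f_2$, where $f_1$ is supported in $|x|\leq3$ and $f_2=f\one_{|x|>3}$. Put
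\[
\sigma=d/p'+7/4,\qquad A_y=\||x|^\sigma v\|_{L_{p'}(|x|<3)},\qquad F=\||x|^\sigma f_1\|_p .
\]
The assumption on $d$ means that $\sigma-m\geq1/4$. For $|x|<3$ we have $f_1=-Vv-[H_0,\zeta(\cdot/(2r))]u$. Estimate \eqref{eq:loc}, rescaled to the shell $r<|x|<6r$, shows that the $L_p$-norm of the commutator term is at most $Cr^{-m}$. Hence
\begin{equation}
F\leq\varepsilon A_y+Cr^{\sigma-m}.
\label{eq:F}\end{equation}

By \eqref{eq:sup}, $\|f_2\|_{L_p(|x|<2L)}\leq C\varepsilon A$. So \eqref{eq:split} and \eqref{eq:far} imply that
\begin{equation}
\|G*f_2\|_{L_{p'}(|x|<3)}+\|J*f_2\|_{L_{p'}(|x|<3)}\leq C\varepsilon A .
\label{eq:f2}\end{equation}
By Lemma~\ref{gold}, $J*f_1=-J*f_2$. This function solves the Helmholtz equation, and hence its value and its gradient at $0$ are $O(\varepsilon A)$. Furthermore,
\[
J(x)=J(0)+O(|x|^2),\qquad\nabla J(x)=-J(0)x/d+O(|x|^2),\qquad J(0)>0,
\]
and $\int|x|^2|f_1|dx\leq CF$ by H\"older's inequality. Therefore the moments $a_0=\int f_1dx$ and $a_1=\int xf_1dx$ satisfy
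\begin{equation}
|a_0|+|a_1|\leq C(F+\varepsilon A).
\label{eq:mom}\end{equation}

$3^0$ We have $v=G*f_1+G*f_2$ and
\begin{gather*}
(G*f_1)(x)=a_0G(x)-a_1\cdot\nabla G(x)+\int R(x,z)f_1(z)\,dz,\\
R(x,z)=G(x-z)-G(x)+z\cdot\nabla G(x).
\end{gather*}
By \eqref{eq:G}, the functions $|x|^\sigma G$ and $|x|^\sigma\nabla G$ belong to $L_{p'}(|x|<3)$. Consider the kernel $|x|^\sigma R(x,z)|z|^{-\sigma}$ as an operator from $L_p$ to $L_{p'}$ on dyadic shells $|z|\sim b$, $|x|\sim a$ of the ball of radius $3$. If $b\ll a$, then $|R|\leq Cb^2a^{2m-d-2}$ and the norm is at most $C(b/a)^{1/4}$. If $b\gg a$, then $|R|\leq Cba^{2m-d-1}$ and the norm is at most $C(a/b)^{3/4}$. If $a\sim b$, the norm is bounded by the Hardy--Littlewood--Sobolev inequality. Since $p\leq p'$, the whole operator is bounded.

Combining this with \eqref{eq:F}--\eqref{eq:mom}, we obtain
\[
A_y\leq C(F+\varepsilon A)\leq C\varepsilon(A_y+A)+Cr^{\sigma-m}.
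\]
Clearly, $A\leq C\max_yA_y<\infty$. So for small $\varepsilon$ the numbers $A$ and $A_y$ do not exceed $Cr^{\sigma-m}$. By H\"older's inequality,
\[
\|u\|_{L_2(t<|x-y|<3)}\leq Ct^{m-\sigma}A_y\leq C(r/t)^{\sigma-m}.
\]
Together with \eqref{eq:far}, this proves \eqref{eq:conc}.
\end{proof}

{\bf 4.4.}
It remains to show that Lemma~\ref{conc} applies at all but a few scales.

\begin{theorem}\label{CLR}
Let $m\geq2$, $d\geq4m-3$, and let $V\in L_{d/(2m)}(\R^d)$ be real. Then the total number of eigenvalues of $(-\Delta)^m+V$, counted with multiplicities, satisfies
\[
N(\R)\leq C(d,m)\Big(\int_{\R^d}|V|^{d/(2m)}dx\Big)^3 .
\]
\end{theorem}

\begin{proof}
Let $\varepsilon$ be the number from Lemma~\ref{conc} and $\MM=1+\varepsilon^{-q}M$. Note that $\|V\|_q\leq\MM\leq CM$. We select balls $B_1,B_2,\dots$ successively. Suppose that the integral of $|V|^q$ over the complement of the balls already selected exceeds $\varepsilon^q$. Then the next ball is one of the smallest radius whose intersection with this complement carries the integral $\varepsilon^q$. The process stops after $n\leq\MM-1$ steps, and the radii do not decrease.

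Join the centers by a tree of minimal total length. If $e$ is the length of the longest edge on the path between two centers, then the distance between them lies in $[e,ne]$. Let $S$ consist of the radii of the balls and the non-zero lengths of the edges. It has at most $2n$ elements.

Let $s<s'$ be neighboring points of $S\cup\{0,\infty\}$. The distance between any two centers is either at most $ns$ or at least $s'$. Among the centers of the balls of radius at most $s$, choose a maximal set $Y$ with mutual distances at least $s'$. All these balls lie in the set $\dist(x,Y)\leq\MM s$. By construction, outside this set the $L_q$-norm of $V$ over any ball of radius less than $s'$ is at most $\varepsilon$.

Take a large constant $C_0$, and put $\tau=C_0\MM^9s$ and $\Gamma=2C_0\MM^9$. Consider the eigenvalues $\lambda=\ell^{-2m}$ with
\begin{equation}
\Gamma s\leq\ell\leq s'/\Gamma .
\label{eq:gap}\end{equation}
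We take $\ell$ as the unit of length and apply Lemma~\ref{conc} with $L=\Gamma/5$. If $Y$ is empty (in particular, if $s=0$), there are no such eigenvalues. Otherwise we take $r=\MM s/\ell$ and $t=\tau/\ell$. In the original units, we find that the normalized eigenfunctions satisfy
\[
\|u\|_{L_2(U)}^2\geq3/4,\qquad U=\{x:\dist(x,Y)\leq\tau\},
\]
where $U$ does not depend on $\lambda$.

The compression of $\one_U$ to the span of $N$ such orthonormal eigenfunctions has norm at most $1$ and trace at least $3N/4$. So $(\one_Uu,u)\geq\|u\|^2/2$ on a subspace of dimension at least $N/2$. Since $\lambda\leq(2\tau)^{-2m}$, the form of $H-\tau^{-2m}\one_U$ is negative on this subspace. By the CLR bound,
\[
N\leq C(M+\tau^{-d}|U|)\leq C\MM .
\]
Thus all the ranges \eqref{eq:gap} together contain at most $C\MM^2$ eigenvalues.

For every other positive eigenvalue, $\ell$ differs from a point of $S$ by a factor at most $\Gamma$. These eigenvalues are covered by $Cn\ln\Gamma$ intervals $[\Lambda,2\Lambda]$. By Proposition~\ref{dyadic}, their number does not exceed $C\MM^{2+\theta}\ln\Gamma\leq CM^3$. Non-positive eigenvalues are counted by \eqref{eq:LT}.
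\end{proof}

\section{Eigenvalues of large multiplicity}

Here $m=2$ and $d\geq5$. We construct a small potential, supported near a large sphere, which turns oscillating modes into an exponentially decaying one. The idea of changing the rate of decay by passing from one exponential solution to another goes back to Meshkov \cite{Me}. The device of punching holes in a domain to make its Poincar\'e constant small is taken from \cite{LMNN}.

\medskip

{\bf 5.1.}
Write $x=(z,y)\in\R^2\times\R^{d-2}$ and $\rho=|y|$. Consider the functions
\begin{equation}
u(x)=\rho^{-(d-3)/2}v(z,\rho)Y_l(y/\rho),
\label{eq:sep}\end{equation}
where $Y_l$ is a spherical harmonic of large degree $l$. Define $R$, $\varepsilon$, $S$ and the variable $X\in\R^3$ by
\[
R^2/2=(l+(d-4)/2)^2-1/4,\qquad\varepsilon=R^{-1/4},\qquad S=\varepsilon^{-2},\qquad X=(z,\rho-R).
\]
There are at least $cR^{d-4}$ linearly independent harmonics $Y_l$. On functions \eqref{eq:sep}, the operator $-\Delta$ acts as
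\[
L=-\Delta_X+R^2/(2\rho^2).
\]
For $|X|\leq20S$, the last term equals $1/2+O(\varepsilon^2)$ and its derivatives are $O(\varepsilon^2)$.

Let $g(X)$ be the Green function of the Friedrichs extension of $L+1$ in the half-space $\rho>0$, with pole at $X=0$. Function \eqref{eq:sep} with $v=g$ is obtained by applying $(-\Delta+1)^{-1}$ to a density on the sphere $z=0$, $|y|=R$. So it is smooth off this sphere and decays exponentially. Put $\kappa=\sqrt{3/2}$ and $g_\pm=(4\pi|X|)^{-1}\exp(-(\kappa\pm C\varepsilon^2)|X|)$. Since $0<g\leq(4\pi|X|)^{-1}e^{-|X|}$, the maximum principle in the ball $|X|<20S$ gives
\[
g_+-e^{-20S}\leq g\leq g_-+e^{-20S}.
\]

Fix a real function $\Phi\in C^\infty(\R^3)$ equal to $\kappa|X|$ for $|X|\geq1/2$, and set $w(X)=\exp(-S\Phi(X/S))$. Then
\begin{equation}
cw\leq Sg\leq Cw,\qquad S/2\leq|X|\leq7S .
\label{eq:gw}\end{equation}
By interior estimates, the derivatives of $Sg$ are also $O(w)$ in this region. The vector $\eta=-\nabla\ln w$ is bounded, and all its derivatives are $O(\varepsilon^2)$.

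For $\nu\in\mathbb Z^3$ put $\eta_\nu=\eta(\nu/\varepsilon)$ and choose $\xi_\nu$ on the circle
\[
\xi_\nu\perp\eta_\nu,\qquad|\xi_\nu|^2=1/2+|\eta_\nu|^2 .
\]
Choosing these points successively, we can ensure that $|\xi_\nu\pm\xi_{\nu'}|\geq c$ for $0<|\nu-\nu'|\leq4$. Let $0\leq\chi\in C_0^\infty((-1,1)^3)$ have integer translates summing to $1$, and set
\[
v_0(X)=w(X)\sum_{|\nu|\leq3/\varepsilon}\chi(\varepsilon X-\nu)\cos(\xi_\nu\cdot X)+\big(1-\zeta(X/S)\big)Sg(X).
\]
The operator $-\Delta_X-1/2$ annihilates $\exp((\pm i\xi_\nu-\eta_\nu)\cdot X)$, and $\eta=\eta_\nu+O(\varepsilon)$ on the support of the $\nu$th term. Also $(L+1)g=0$ for $X\neq0$. Therefore
\begin{equation}
f:=(L^2-1)v_0\quad\text{satisfies}\quad|\partial^\alpha f|\leq C_\alpha\varepsilon w,\qquad\supp f\subset\{|X|<4S\}.
\label{eq:err}\end{equation}

\begin{lemma}\label{size}
For every $r_0>0$ there exists $c_0>0$ such that, for all large $l$, each ball of radius $r_0$ with center in $|X|\leq6S$ contains a ball of radius $c_0$ on which $|v_0|\geq c_0w$.
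\end{lemma}

\begin{proof}
All derivatives of $v_0/w$ are uniformly bounded for $|X|\leq7S$. If the assertion fails, then for some $l\to\infty$ and $|X_l|\leq6S$ the functions $v_0(X_l+X)/w(X_l)$ converge locally in $C^\infty$ to a function vanishing for $|X|<r_0$. Passing to a subsequence, we see that the limit has the form
\[
e^{-\eta\cdot X}\sum_jc_j\cos(\xi_j\cdot X+\phi_j)+g_\infty(X)
\]
with finitely many distinct frequencies $\pm\xi_j$. By the choice of the cut-off functions and \eqref{eq:gw}, either some $c_j\neq0$ or $g_\infty>0$. The two terms satisfy the equations $-\Delta v=v/2$ and $-\Delta v=-3v/2$, respectively. So both of them vanish for $|X|<r_0$, which is impossible.
\end{proof}

{\bf 5.2.}
We cannot divide $f$ by $v_0$, because $v_0$ has zeros. So we first move the error into the balls given by Lemma~\ref{size}.

\begin{theorem}\label{example}
Let $d\geq5$. For a sequence $\varepsilon\to0$ there exist real potentials $V\in C_0^\infty(\R^d)$, $|V|\leq C\varepsilon$, such that $1$ is an eigenvalue of $\Delta^2+V$ of multiplicity
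\[
N\geq c\,\varepsilon^{10}|\supp V| .
\]
In particular, $N/\int|V|^qdx\to\infty$ for every $q>10$.
\end{theorem}

\begin{proof}
Split $\R^3$ into cubes $Q$ of side $2r_0$. In each cube meeting the ball $|X|\leq5S$, take an open ball $B_Q$ as in Lemma~\ref{size}. Let $\mathcal O$ be the ball $|X|<5S$ with the concentric closed balls $\frac14\overline{B_Q}$ removed. A function $\varphi\in C_0^\infty(\mathcal O)$ vanishes somewhere in each cube. Since $\HH^2$ is embedded in the continuous functions in three dimensions,
\[
\|\varphi\|^2\leq C\big(r_0^2\|\nabla\varphi\|^2+r_0^4\|\Delta\varphi\|^2\big).
\]
As $\|\nabla\varphi\|^2\leq\|\varphi\|\|\Delta\varphi\|$, it follows that $\|\varphi\|_{\HH^1}\leq Cr_0\|\Delta\varphi\|$ for $r_0\leq1$.

Let $\omega=1$, or $\omega=w^{-1}e^{-\langle X-X_0\rangle}$ with an arbitrary $X_0$. In $\mathcal O$, the operator $\omega(L^2-1)\omega^{-1}$ differs from $\Delta^2$ by terms of order at most $3$, whose coefficients are uniformly bounded together with their derivatives. So we can fix $r_0$, independent of $l$ and $X_0$, such that
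\[
\Re\big(\omega(L^2-1)\omega^{-1}\varphi,\varphi\big)\geq c\|\varphi\|_{\HH^2}^2,\qquad\varphi\in C_0^\infty(\mathcal O).
\]
Hence the Dirichlet problem $(L^2-1)v_1=-f$ in $\mathcal O$ has a real solution, and $\|\omega v_1\|\leq C\|\omega f\|$. For the second choice of $\omega$, the right-hand side is $O(\varepsilon)$ by \eqref{eq:err}. Since $X_0$ is arbitrary, interior regularity gives $|\partial^\alpha v_1|\leq C_\alpha\varepsilon w$ at distances at least $c_0/8$ from $\partial\mathcal O$.

Let $\psi$ be a real cut-off function with uniformly bounded derivatives. We require it to vanish on the balls $\frac12B_Q$ and for $|X|\geq5S-1$, and to equal $1$ near the set $\{|X|\leq4S\}\setminus\bigcup B_Q$. Put $v=v_0+\psi v_1$. The smooth function $(L^2-1)v$ is $O(\varepsilon w)$, and its support is a compact subset of
\[
\bigcup B_Q\cup\{4S<|X|<5S\}.
\]
On this set $|v|\geq cw$ for large $l$, by Lemma~\ref{size} and \eqref{eq:gw}. Define $V=-v^{-1}(L^2-1)v$ there and $V=0$ elsewhere. Regarded as a function of $x$, it is real and belongs to $C_0^\infty(\R^d)$, and $|V|\leq C\varepsilon$.

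Since $v=Sg$ for $|X|\geq5S$, all functions \eqref{eq:sep} are eigenfunctions of $\Delta^2+V$ with eigenvalue $1$. Thus $N\geq cR^{d-4}$, while $|\supp V|\leq CS^3R^{d-3}=C\varepsilon^{-10}R^{d-4}$.
\end{proof}

\section{Fourth order operators on the line}

{\bf 6.1.}
Let $H$ be operator \eqref{eq:line} with real $v_0,v_1\in L_1(\R)$, defined by its quadratic form as in \cite{Ya}. Its positive eigenvalues can indeed accumulate at zero; an example is $(D^2-\langle x\rangle^{-3/2})^2$. The role of the determinant $\mathcal D$ is now played by a connection coefficient of the kind used in \cite{BDT}.

The equation $(u'''-v_1u')'+v_0u=k^4u$ is equivalent to the system
\begin{equation}
\mathbf y'=\big(k(\Pi-1)+B(x,k)\big)\mathbf y,\qquad\mathbf y=e^{-kx}\Big(u,\frac{u'}k,\frac{u''}{k^2},\frac{u'''-v_1u'}{k^3}\Big).
\label{eq:sys}\end{equation}
Here $\Pi(y_1,y_2,y_3,y_4)=(y_2,y_3,y_4,y_1)$, and the only non-zero entries of $B$ are $B_{32}=v_1/k$ and $B_{41}=-v_0/k^3$. Let $\mathbf e=(1,1,1,1)/2$ and $|\arg k|\leq\pi/6$. For $t\geq0$, the normal matrix $e^{k(\Pi-1)t}$ fixes $\mathbf e$ and has norm at most $e^{-c|k|t}$ on its orthogonal complement. Therefore the Volterra equation
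\[
\mathbf y(x)=\mathbf e+\int_{-\infty}^xe^{k(\Pi-1)(x-t)}B(t,k)\mathbf y(t)\,dt
\]
has a bounded solution, and $\mathbf y(x)\to a(k)\mathbf e$ as $x\to+\infty$. The function $a$ is analytic, and
\begin{equation}
|a(k)-1|\leq\exp\big(\|v_0\|_1|k|^{-3}+\|v_1\|_1|k|^{-1}\big)-1 .
\label{eq:a1}\end{equation}

Let $k>0$. By the asymptotics in \cite[Section 3]{Ya}, the solution behaving as $e^{kx}$ is, up to a factor, the only one which is square integrable at $-\infty$. Hence $a(k)=0$ if $k^4$ is an eigenvalue, and this eigenvalue is simple.

\begin{lemma}\label{a2}
Split $\R$ into dyadic intervals $Q$ with $1\leq|k||Q|<2$, and put $t_Q=|k|^{-3}\int_Q|v_0|dx$. Then
\[
\ln|a(k)|\leq\|v_0\|_1|\Re k^{-3}|+C\|v_1\|_1|k|^{-1}+C\sum_Q\min\{t_Q^2,t_Q^{1/3}\}.
\]
\end{lemma}

\begin{proof}
Let $U_Q$ be the transfer matrix of system \eqref{eq:sys} over $Q$, so that $\ln|a(k)|\leq\sum\ln_+\|U_Q\|$. Put $s_Q=|k|^{-1}\int_Q|v_1|dx$.

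If $t_Q+s_Q\leq1$, then $U_Q=e^{k(\Pi-1)|Q|}+Z$, where $\|Z\|\leq C(t_Q+s_Q)$ and
\[
(Z\mathbf e,\mathbf e)=\frac14\int_Q(k^{-1}v_1-k^{-3}v_0)\,dx+O\big((t_Q+s_Q)^2\big).
\]
The largest singular number $1$ of the unperturbed matrix is simple, is uniformly separated from the others, and corresponds to $\mathbf e$. Hence $\|U_Q\|\leq1+\Re(Z\mathbf e,\mathbf e)+C\|Z\|^2$. Since $v_0$ is real,
\[
\ln\|U_Q\|\leq|\Re k^{-3}|\int_Q|v_0|dx+C(s_Q+t_Q^2).
\]

If $t_Q+s_Q>1$, we replace $k$ in the denominators in \eqref{eq:sys} by $K=|k|(1+t_Q^{1/3})$. The matrix of the new system has norm at most $CK+|v_1|/K+|v_0|/K^3$, and the change of norm costs a factor $(K/|k|)^3$. By Gronwall's inequality,
\[
\ln\|U_Q\|\leq C(1+t_Q^{1/3}+s_Q)\leq C\big(\min\{t_Q^2,t_Q^{1/3}\}+s_Q\big).\qedhere
\]
\end{proof}

{\bf 5.2 of the argument in Section~3 is not needed here; a single determinant controls all scales.}
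\vspace{-\baselineskip}\par\noindent\phantom{.}

\begin{theorem}\label{one}
For all real $v_0,v_1\in L_1(\R)$, the positive eigenvalues of operator \eqref{eq:line} satisfy estimate \eqref{eq:one} with an absolute constant $C$.
\end{theorem}

\begin{proof}
By scaling we may suppose that $\|v_0\|_1+\|v_1\|_1^3=1$. Set $F(z)=a(z^{1/3})$ for $\Re z>0$. By \eqref{eq:a1}, $F$ is bounded in each half-plane $\Re z\geq\delta>0$, and $|F(z)|\geq1/2$ for $|z|\geq z_0$, where $z_0\geq2$ is an absolute constant.

Put $\tau=|z|$. The sum in Lemma~\ref{a2} equals
\[
\Psi(\tau)=\tau^{-1}\int|v_0(x)|\min\{t(x,\tau),t(x,\tau)^{-2/3}\}\,dx,
\]
where $t(x,\tau)=t_Q$ for the interval $Q\ni x$. Since dyadic intervals are nested, $\tau t(x,\tau)$ does not increase with $\tau$. So $t$ passes through the level $1$ at most once, and the minimum decays at least as a power on both sides of this point. Its integral with respect to $d\tau/\tau$ is at most $1+3/2$. Thus $\int_0^\infty\Psi(\tau)d\tau\leq C$.

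On the line $z=\delta+iy$, $0<\delta<1$, we use \eqref{eq:a1} for $|y|\leq\delta$ and Lemma~\ref{a2} for $|y|>\delta$. As $\int\Re z^{-1}dy=\pi$, we obtain
\[
\int_{-\infty}^\infty\frac{\ln_+|F(\delta+iy)|}{1+y^2}\,dy\leq C
\]
uniformly in $\delta$. The points $z_j=\lambda_j^{3/4}<z_0$ are zeros of $F$. The Poisson--Jensen inequality at the point $z_0$ in the half-plane $\Re z>\delta$ gives
\[
\sum_{z_j>\delta}\frac{2(z_j-\delta)}{z_0}\leq\sum_{z_j>\delta}\ln\frac{z_0+z_j-2\delta}{z_0-z_j}\leq C .
\]
It remains to let $\delta\to0$.
\end{proof}

\end{document}
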